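\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\oo}{{\omega_1}}
\newcommand{\con}{\mathfrak c}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Small compacta carrying large measures]{Fr\'echet--Urysohn spaces of measures and small compacta carrying large measures}
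\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A33, 28C15, 46E27, 03E35}
\keywords{Space of measures, Maharam type, Fr\'echet--Urysohn space, perfectly normal compactum, Jensen's principle, Cohen reals}

\begin{abstract}
We ask how close to metrizable a compact space $K$ and its space of measures $P(K)$ can be when $K$ carries a measure of uncountable type. Under $\diamondsuit$ we construct such a space $K$ for which $P(K)$, and the whole dual ball of $C(K)$, is Fr\'echet--Urysohn. This solves problems of Plebanek and Sobota and of Koszmider and Silber. We also prove that after adding $\kappa$ Cohen reals there is a perfectly normal, hereditarily separable compact space carrying a measure of type $\kappa$. This answers two questions of Fremlin.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is Fr\'echet--Urysohn if each point of the closure of a set is the limit of a sequence from that set. Such a space is sequential and countably tight. A compact space is perfectly normal if its closed subsets are $G_\delta$ or, equivalently, if it is hereditarily Lindel\"of. It is $\aleph_0$-monolithic if its separable subspaces are metrizable.

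For a compact Hausdorff space $K$ we write $M(K)=C(K)^\ast$ for the space of signed Radon measures, $B(K)$ for its unit ball and $P(K)$ for the set of probability measures. All three are given the $weak^\ast$ topology. The (Maharam) type of $\mu\in P(K)$ is the density of $L_1(\mu)$. If $K$ is metrizable then so is $P(K)$, and all measures on $K$ have countable type.

Our subject is how much of metrizability $K$ and $P(K)$ can retain in the presence of a measure of uncountable type. The study of $K$ goes back to examples constructed under CH by Haydon \cite{Ha78}, Kunen \cite{Ku81} and Talagrand \cite{Ta80}. Kunen's space is perfectly normal, and D\v{z}amonja and Kunen \cite{DK93} made it hereditarily separable as well. The measures in these examples have type $\oo$. For $P(K)$ two results are known, both under $\diamondsuit$. Plebanek \cite{Pl21} proved that $P(K)$ can be $\aleph_0$-monolithic, and Koszmider and Silber \cite{KS24} proved that it can be countably tight.

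Two problems remained: whether the topology of $P(K)$ can be determined by sequences, and whether the type can exceed $\oo$ when $K$ is perfectly normal or hereditarily separable. We show that both things are possible.

Section 2 gathers the restrictions that hold in ZFC or under Martin's axiom, and ends with the statements of the problems and of our two theorems. Section 3 shows how to split a closed set without destroying prescribed convergent sequences of measures. The space with Fr\'echet--Urysohn $P(K)$ is constructed in section 4 and analyzed in section 5. Measures of large type are treated in section 6, which is independent of sections 3--5.

\section{Restrictions on the type of measures}

The following two theorems set the limits of what can be expected.

\begin{theorem}[Fremlin \cite{Fr97}]\label{fremlin}
Assume MA$(\oo)$. Every compact space carrying a measure of uncountable type has $[0,1]^\oo$ as a continuous image.
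\end{theorem}

\begin{theorem}[Talagrand \cite{Ta81}]\label{talagrand}
If $K$ carries a measure of type at least $\omega_2$ then $[0,1]^{\omega_2}$ is a continuous image of $P(K)$.
\end{theorem}

Countable tightness passes to continuous images of compacta. Hence under MA$(\oo)$ a countably tight compact space carries only measures of countable type. In ZFC, countable tightness of $P(K)$ bounds the type by $\oo$. It also has the following well-known consequence.

\begin{lemma}\label{sep}
If $P(K)$ is countably tight then the support of every $\mu\in P(K)$ is separable.
\end{lemma}

\begin{proof}
Let $S$ be the support of $\mu$. Then $\mu$ lies in the closure of the finitely supported probability measures on $S$, hence in the closure of countably many of them. The union of their supports is dense in $S$.
\end{proof}

We shall twice use a standard criterion. Let $(A_\xi^0,A_\xi^1)$, $\xi<\kappa$, be infinitely many pairs of disjoint closed subsets of a compact space $Y$. Suppose that they are \emph{independent}: $\bigcap_{\xi\in\dom s}A_\xi^{s(\xi)}\ne\emptyset$ for every finite partial function $s$ from $\kappa$ to $2$. Then $\bigcap_\xi(A^0_\xi\cup A^1_\xi)$ maps onto $2^\kappa$, and so $Y$ maps onto $[0,1]^\kappa$ by Tietze's theorem.

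Plebanek and Sobota \cite{PS15} proved that if $P(K\times K)$ is countably tight then all measures on $K$ have countable type. Clause $(b)$ below is a sharper form of their theorem.

\begin{proposition}\label{zfc}
Suppose that $K$ carries a measure of uncountable type. Then
\begin{enumerate}[(a)]
\item $P(K)$ has an uncountable discrete subspace;
\item $P(K\times K)$ can be continuously mapped onto $[0,1]^\oo$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Maharam's theorem there are $\mu\in P(K)$ and stochastically independent Borel sets $B_\alpha$, $\alpha<\oo$, of measure $1/2$. Choose continuous functions $f_\alpha:K\to[0,1]$ with $\int|f_\alpha-\chi_{B_\alpha}|\dd\mu<1/20$. For a set $A$ of positive measure put $\mu_A=\mu(\,\cdot\cap A)/\mu(A)$.

We have $\mu_{B_\alpha}(f_\alpha)>9/10$, while $\mu_{B_\beta}(f_\alpha)<6/10$ for $\beta\neq\alpha$. This proves $(a)$.

For a finite set $X\sub\oo$ let $\nu_X=\sum_A\mu(A)\,\mu_A\otimes\mu_A$, where $A$ runs over the atoms of the algebra generated by $\{B_\alpha:\alpha\in X\}$. If $E$ is the conditional expectation given this algebra then
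\[ \nu_X(f_\alpha\otimes f_\alpha)=\int (Ef_\alpha)^2\dd\mu .\]
This differs by less than $1/10$ from $\int(E\chi_{B_\alpha})^2\dd\mu$, which equals $1/2$ for $\alpha\in X$ and $1/4$ for $\alpha\notin X$. Therefore the pairs
\[ \{\nu:\nu(f_\alpha\otimes f_\alpha)\le 7/20\},\qquad \{\nu:\nu(f_\alpha\otimes f_\alpha)\ge 8/20\}\]
are independent in $P(K\times K)$, and $(b)$ follows.
\end{proof}

By $(a)$, the space $P(K)$ cannot be hereditarily separable in this situation; this was asked in \cite[Question 4(1)]{KS24}. The main theorem of \cite{Pl21} says that monolithicity of $P(K)$ need not force all measures to have metrizable supports. We can now see two ways of repairing this.

\begin{corollary}\label{mono}
Let $K$ be a compact space.
\begin{enumerate}[(a)]
\item $P(K\times K)$ is $\aleph_0$-monolithic if and only if every $\mu\in P(K)$ has a metrizable support.
\item If $P(K)$ is $\aleph_0$-monolithic and countably tight then every $\mu\in P(K)$ has a metrizable support.
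\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $P(K\times K)$ is $\aleph_0$-monolithic. Then so are its continuous images, among them $P(K)$. By Proposition \ref{zfc}$(b)$ all measures on $K$ have countable type, and their supports are metrizable by \cite[Proposition 2.5(b)]{Pl21}. Conversely, the support of a measure on $K\times K$ lies in the product of the supports of its marginals, so \cite[Lemma 2.4(b)]{Pl21} applies. This gives $(a)$. Clause $(b)$ follows from Lemma \ref{sep}, as $K$ embeds into $P(K)$.
\end{proof}

In particular, the space $P(K)$ of \cite{Pl21} is not countably tight. The two problems left open by these restrictions are the following.

\begin{problem}\label{p1}
Can $K$ carry a measure of uncountable type if $P(K)$ is Fr\'echet--Urysohn \cite[Problem 5.10]{PS15}, or at least sequential \cite[Question 4(2)]{KS24}?
\end{problem}

\begin{problem}[{Fremlin \cite[531Z]{Fr08}}]\label{p2}
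Can a perfectly normal compact space carry a measure of type $\omega_2$? Can a hereditarily separable one?
\end{problem}

Under MA$(\oo)$ all the answers are negative, by Theorem \ref{fremlin}. We prove that they are consistently positive, so that both problems are undecidable.

\begin{theorem}\label{main1}
Assume $\diamondsuit$. There is a perfectly normal, hereditarily separable compact space $K$ which carries a measure of type $\oo$ and for which $B(K)$, and hence $P(K)$, is Fr\'echet--Urysohn.
\end{theorem}

\begin{theorem}\label{main2}
Let $\kappa$ be an uncountable cardinal. After adding $\kappa$ Cohen reals to any model of ZFC there is a perfectly normal, hereditarily separable compact space $K$ which carries a measure of type $\kappa$. Moreover, $P(K)$ can be continuously mapped onto $[0,1]^\kappa$.
\end{theorem}

The type in Theorem \ref{main1} is the largest possible, by Theorem \ref{talagrand}. The type in Theorem \ref{main2} is the largest possible when $\kappa^\omega=\kappa$ in the ground model. Indeed, $\kappa=\con$ in the extension, and a separable compact space has weight at most $\con$, as does a perfectly normal one.

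A compact space that maps onto $[0,1]^\con$ contains a copy of $\beta\omega$. Thus Theorem \ref{main1} and Proposition \ref{zfc}$(b)$ give the following.

\begin{corollary}
Under $\diamondsuit$ there is a compact space $K$ such that $P(K)$ is Fr\'echet--Urysohn while $P(K\times K)$ contains a copy of $\beta\omega$.
\end{corollary}

The space of Theorem \ref{main1} is built according to the scheme of Haydon, Kunen and Talagrand, with the form of the successor step taken from \cite{KS24}. The treatment of singular measures (Lemma \ref{eventual}) follows \cite{Ha78,KS24}, the proof of perfect normality follows \cite{Ku81}, and measures are guessed as in \cite{Pl21,KS24}. The new ingredient is Lemma \ref{keep}: the new coordinate is chosen at random, in such a way that convergence survives. The space of Theorem \ref{main2} is obtained by performing $\kappa$ such steps side by side over the Cantor set. It may be seen as a relative of Filippov's space \cite{Fi69}, with closed sets of positive measure in place of points.

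We do not know whether CH suffices for Theorem \ref{main1}; this is open even for countable tightness, see \cite{KS24}. On the other hand, a positive answer to Problem \ref{p1} does not require CH (Corollary \ref{notch}).

\section{Measures on split compacta}

Put $D=\{-1,1\}$. Throughout this section $L$ is a zero-dimensional metrizable compact space. For a measure $\nu$ and a Borel set $A$ we write $\nu|A=\nu(\,\cdot\cap A)$.

\begin{definition}
A \emph{splitting} of a closed set $F\sub L$ is a function $\vf:L\to\{-1,0,1\}$ which is continuous on $L\sm F$ and satisfies $\vf^{-1}(0)=F$. We put
\[ L^\vf=\{(x,u)\in L\times D:\vf(x)\neq-u\}.\]
The \emph{lift} of $\nu\in M(L)$ is the measure $\nu^\vf$ given by
\[ \nu^\vf(A\times\{u\})=\int_A\frac{1+u\vf}{2}\dd\nu\qquad(A\sub L\mbox{ Borel},\ u\in D).\]
\end{definition}

The set $L^\vf$ is compact. It has two points over each $x\in F$ and the single point $(x,\vf(x))$ over each $x\notin F$. The measure $\nu^\vf$ is concentrated on $L^\vf$ and projects onto $\nu$; the mass of $F$ is divided evenly between its two copies.

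The map $\nu\mapsto\nu^\vf$ is linear and positive but, as a rule, discontinuous. If $\nu_n\to\nu$ in $B(L)$ then $\nu_n^\vf\to\nu^\vf$ exactly when
\begin{equation}\label{conv}
\lim_n\int_C\vf\dd\nu_n=\int_C\vf\dd\nu\quad\mbox{for every clopen }C\sub L.
\end{equation}
We single out the sequences for which this can be arranged.

\begin{definition}
A convergent sequence $(\tau_n)_{n\ge1}$ of nonnegative measures from $B(L)$ is \emph{tame} if at least one of the following holds:
\begin{enumerate}[(A)]
\item its limit is purely atomic;
\item $\tau_n(\{x\})\le1/n$ for all $x\in L$ and all $n$.
\end{enumerate}
\end{definition}

Note that subsequences of tame sequences are tame.

\begin{lemma}\label{decomp}
Every sequence in $B(L)$ has a subsequence of the form $\tau^1_n+\tau^2_n-\tau^3_n-\tau^4_n$, where the four sequences $(\tau^i_n)_n$ are tame.
\end{lemma}

\begin{proof}
We may assume that the positive parts and the negative parts converge. It is therefore enough to take nonnegative measures $\nu_n\to\nu$ and find a subsequence that is a sum of two tame sequences. Write $\nu=\sigma+\tau$, where $\sigma$ is purely atomic and $\tau$ is atomless. Fix a metric $d$ for the topology of $B(L)$ that is dominated by the norm distance.

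For every $k\geq 1$ there is a clopen set $V_k$ with $\sigma(L\sm V_k)+\tau(V_k)<1/k$. Then $\|\nu|V_k-\sigma\|<1/k$. Each point of $L\sm V_k$ has $\nu$-measure less than $1/k$, so $L\sm V_k$ is a finite union of clopen sets of $\nu$-measure less than $1/k$. For large $n$ these sets have $\nu_n$-measure less than $1/k$, and also $d(\nu_n|V_k,\sigma)<1/k$. Choose $n_1<n_2<\cdots$ so that $n_k$ is large in this sense.

The measures $\nu_{n_k}|V_k$ converge to $\sigma$ and so satisfy (A). The measures $\nu_{n_k}|(L\sm V_k)$ converge to $\tau$ and satisfy (B).
\end{proof}

\begin{lemma}\label{keep}
Let $\cT$ be a countable family of tame sequences on $L$, and let $F\sub L$ be a closed set containing no atom of any of their limits. Then there is a splitting $\vf$ of $F$ such that $\tau_n^\vf\to\tau^\vf$ whenever $(\tau_n)\in\cT$ and $\tau=\lim_n\tau_n$.
\end{lemma}

\begin{proof}
If $(\tau_n)$ satisfies (A) then $\tau(F)=0$. For any splitting $\vf$ of $F$ and any clopen $C$, the bounded function $\vf\chi_C$ is then continuous at $\tau$-almost every point, so \eqref{conv} holds. It remains to deal with the sequences satisfying (B). List them as $(\tau^i_n)_n$, $i=1,2,\ldots$, with limits $\tau^i$.

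Write $L\sm F=\bigcup_{j\ge1}A_j$, where the sets $A_j$ are clopen, pairwise disjoint and possibly empty. Choose $n(1)<n(2)<\cdots$ so that
\begin{equation}\label{late}
\tau^i_n(A_j)\le\tau^i(A_j)+2^{-j}\quad\mbox{for }i\le j,\ n\ge n(j).
\end{equation}
Only finitely many pairs $(i,n)$ satisfy $i\le j$ and $n<n(j)$. Hence, by (B) and compactness, $A_j$ can be divided into finitely many clopen \emph{cells} $Q$ such that
\begin{equation}\label{early}
\tau^i_n(Q)\le2/n\quad\mbox{for }i\le j,\ n<n(j).
\end{equation}
Attach independent symmetric signs $\eps_Q$ to all the cells. Put $\vf=\eps_Q$ on $Q$ and $\vf=0$ on $F$. Every outcome is a splitting of $F$, and we shall check that almost every outcome is as required.

Fix $i$ and a clopen set $C$. For $n\ge n(i)$ we have
\begin{equation}\label{two}
\int_C\vf\dd\tau^i_n=\sum_{j:\,n(j)\le n}\ \int_{C\cap A_j}\vf\dd\tau^i_n+X_n,
\end{equation}
where $X_n=\sum_Q\eps_Q\tau^i_n(C\cap Q)$ and $Q$ runs over the cells of those $A_j$ for which $n(j)>n$. All such $j$ exceed $i$. By \eqref{early},
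\[ \sum_Q\tau^i_n(C\cap Q)^2\le\frac2n\sum_Q\tau^i_n(Q)\le\frac2n .\]
It follows that $\mathbb E X_n^4\le3(2/n)^2$. Thus $\sum_nX_n^4<\infty$ almost surely, and in particular $X_n\to0$ almost surely.

Consider now the first sum in \eqref{two}, for an arbitrary outcome. Its $j$-th term is present for all large $n$ and tends to $\int_{C\cap A_j}\vf\dd\tau^i$, because $\vf\chi_{C\cap A_j}$ is continuous. For $j\ge i$ the absolute value of this term, whenever it is present, is at most $\tau^i(A_j)+2^{-j}$ by \eqref{late}. These bounds are summable, so the sum tends to $\int_C\vf\dd\tau^i$.

Thus \eqref{conv} holds almost surely for the given $i$ and $C$. There are only countably many pairs $(i,C)$, so some outcome works for all of them.
\end{proof}

The sets to be split will come from the following form of Lusin's theorem.

\begin{lemma}\label{lusin}
Let $\lambda\in P(L)$ and let $\cB$ be a countable family of Borel subsets of $L$. There is a closed set $F\sub L$ such that $\lambda(F)\ge1/2$, $F$ is the support of $\lambda|F$, and $B\cap F$ is relatively clopen in $F$ for every $B\in\cB$. In particular, $F$ misses every $\lambda$-null member of $\cB$.
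\end{lemma}

\begin{proof}
Let $\cB=\{B_k:k\ge1\}$. Take closed sets $H_k\sub B_k$ and $H_k'\sub L\sm B_k$ with $\lambda(H_k\cup H_k')>1-2^{-k-1}$. Let $F$ be the support of the restriction of $\lambda$ to $\bigcap_k(H_k\cup H_k')$.
\end{proof}

\section{Construction}

In this section and the next we assume $\diamondsuit$. We write $\pi_\alpha$ for the restriction map onto $D^\alpha$ from any larger power of $D$, and $\pi_\alpha\mu$ for the image of a measure $\mu$ under this map. The following guessing lemma is a variant of \cite[Lemma 4.1]{Pl21}.

\begin{lemma}\label{guess}
There are measures $\nu^\delta_\xi\in B(D^\delta)$, for $\xi<\delta<\oo$ with $\delta$ limit, such that for every family $\{\mu_\xi:\xi<\oo\}\sub B(D^\oo)$ the set
\[ \{\delta:\nu^\delta_\xi=\pi_\delta\mu_\xi\mbox{ for all }\xi<\delta\}\]
is stationary.
\end{lemma}

\begin{proof}
For limit $\delta\le\oo$ let $Z_\delta$ be the set of triples $(\xi,C,q)$, where $\xi<\delta$, $q$ is rational, and $C$ is a clopen subset of $D^\oo$ determined by coordinates below $\delta$. The sets $Z_\delta$, $\delta<\oo$, are countable and form a continuous increasing chain with union $Z_\oo$. Hence there are sets $W_\delta\sub Z_\delta$ such that every $W\sub Z_\oo$ satisfies $W\cap Z_\delta=W_\delta$ for stationarily many $\delta$.

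A family $(\mu_\xi)_{\xi<\delta}$ in $B(D^\delta)$ is determined by its code $\{(\xi,C,q)\in Z_\delta:\mu_\xi(C)<q\}$. Let $(\nu^\delta_\xi)_{\xi<\delta}$ be the family coded by $W_\delta$ if there is one, and the zero family otherwise.
\end{proof}

We shall define closed sets $K_\alpha\sub D^\alpha$ for $\omega\le\alpha\le\oo$, together with splittings $\vf_\alpha$ of closed sets $F_\alpha\sub K_\alpha$ for $\omega\le\alpha<\oo$. We start with $K_\omega=D^\omega$, put $K_{\alpha+1}=K_\alpha^{\vf_\alpha}$, and take inverse limits at limit ordinals.

Every $\nu\in M(K_\alpha)$ has \emph{iterated lifts} $\nu^{[\beta]}\in M(K_\beta)$ for $\beta\geq\alpha$. Here $\nu^{[\alpha]}=\nu$ and $\nu^{[\beta+1]}=(\nu^{[\beta]})^{\vf_\beta}$. For limit $\beta$, $\nu^{[\beta]}$ is the unique measure that projects onto all the earlier lifts. The maps $\nu\mapsto\nu^{[\beta]}$ are linear, positive and norm-preserving. A straightforward induction shows that $(\nu^{[\beta]})^{[\gamma]}=\nu^{[\gamma]}$ and that
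\begin{equation}\label{density}
(g\nu)^{[\beta]}=(g\circ\pi_\alpha)\,\nu^{[\beta]}\quad\mbox{for }\nu\ge0,\ g\in L_1(\nu).
\end{equation}
Let $\lambda_\omega$ be the usual measure on $D^\omega$ and put $\lambda_\alpha=\lambda_\omega^{[\alpha]}$. These measures project onto $\lambda_\omega$, so they are atomless.

Using CH, list all Baire subsets of $D^\oo$ as $B_\xi$, $\omega\le\xi<\oo$, so that $B_\xi$ is determined by coordinates below $\xi$. For $\alpha\ge\xi$ put $B_\xi^\alpha=K_\alpha\cap\pi_\alpha[B_\xi]$. This is a Borel subset of $K_\alpha$.

Once $K_\delta$ has been defined for a limit $\delta<\oo$, we call $\delta$ \emph{active} if all the measures $\nu^\delta_\xi$ are concentrated on $K_\delta$ and $\nu_0^\delta$ lies in the closure of $\{\nu^\delta_\xi:0<\xi<\delta\}$. In this case we use the metrizability of $B(K_\delta)$ and Lemma \ref{decomp} to choose ordinals $0<\xi(\delta,n)<\delta$ such that
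\begin{equation}\label{promise}
\nu^\delta_{\xi(\delta,n)}=\tau^1_n+\tau^2_n-\tau^3_n-\tau^4_n\longrightarrow\nu^\delta_0,
\end{equation}
where the four sequences $(\tau^i_n)_n$ on $K_\delta$ are tame. They form the family $\cT_\delta$. If $\delta$ is not active then $\cT_\delta=\emptyset$.

The requirements at a stage $\alpha<\oo$ are as follows.

\begin{enumerate}[\bf R(1)]
\item $\lambda_\alpha(F_\alpha)\ge1/2$, and $F_\alpha$ is the support of $\lambda_\alpha|F_\alpha$.
\item $B^\alpha_\xi\cap F_\alpha$ is relatively clopen in $F_\alpha$ whenever $\omega\le\xi\le\alpha$.
\item If $\delta\le\alpha$, $(\tau_n)\in\cT_\delta$ and $\tau=\lim_n\tau_n$, then $F_\alpha$ contains no atom of $\tau^{[\alpha]}$, and $\tau_n^{[\alpha+1]}\to\tau^{[\alpha+1]}$.
\end{enumerate}

\begin{construction}
Suppose that R(1)--R(3) hold below $\alpha$, so that $K_\alpha$ is defined. Take a limit $\delta\le\alpha$ and a sequence $(\tau_n)\in\cT_\delta$ with limit $\tau$. We check that $(\tau_n^{[\alpha]})$ is a tame sequence on $K_\alpha$ converging to $\tau^{[\alpha]}$.

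For $\alpha=\delta$ there is nothing to prove. For a successor $\alpha$ the convergence is given by R(3). For a limit $\alpha>\delta$ it also follows from R(3), since a clopen set depends on finitely many coordinates. Condition (B) passes to any measures that project onto the $\tau_n$. If $\tau$ is purely atomic then so is $\tau^{[\alpha]}$: by R(3) no atom has been split between the stages $\delta$ and $\alpha$.

We thus have countably many tame sequences on $K_\alpha$. The set $N$ of all atoms of their limits is countable, hence $\lambda_\alpha$-null. Apply Lemma \ref{lusin} to $\lambda_\alpha$ and the family $\{N\}\cup\{B^\alpha_\xi:\omega\le\xi\le\alpha\}$ to obtain $F_\alpha$. Then apply Lemma \ref{keep} to obtain $\vf_\alpha$. Now R(1)--R(3) hold at $\alpha$.
\end{construction}

\section{Analyzing the resulting space}

Put $K=K_\oo$ and $\lambda=\lambda_\oo$. We prove that $K$ satisfies the assertion of Theorem \ref{main1}.

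\begin{lemma}\label{type}
The measure $\lambda$ has type $\oo$.
\end{lemma}

\begin{proof}
Over $F_\alpha$ the coordinate $x_\alpha$ is a symmetric sign independent of the earlier coordinates. Hence for $\omega\le\beta<\alpha$,
\[ \lambda(\{x\in K:x_\alpha\ne x_\beta\})\ge\lambda_\alpha(F_\alpha)/2\ge1/4 .\]
So $L_1(\lambda)$ is not separable. Its density is at most the weight of $K$, which is at most $\oo$.
\end{proof}

\begin{lemma}\label{null}
If $\lambda(B_\xi\cap K)=0$ then $F_\alpha\cap B_\xi^\alpha=\emptyset$ for every $\alpha\ge\xi$. Consequently, each $x\in B_\xi\cap K$ is the only point of $K$ that extends $\pi_\xi(x)$.
\end{lemma}

\begin{proof}
By R(2), the set $F_\alpha\cap B^\alpha_\xi$ is a relatively open null subset of $F_\alpha$, so it is empty by R(1). If $y\in K$ extends $\pi_\xi(x)$ then, by induction on $\alpha\ge\xi$, we get $y_\alpha=\vf_\alpha(\pi_\alpha(x))=x_\alpha$.
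\end{proof}

\begin{lemma}\label{eventual}
For every $\mu\in M(K)$ we have $\mu=(\pi_\alpha\mu)^{[\oo]}$ for all sufficiently large $\alpha<\oo$.
\end{lemma}

\begin{proof}
Write $\mu=g\lambda+\sigma$, where $\sigma$ is singular with respect to $\lambda$. We may take for $g$ a Baire function. It depends on countably many coordinates, so the assertion holds for $g\lambda$ by \eqref{density}.

Every Borel set is equal to a Baire set modulo $\lambda+|\sigma|$. Hence $\sigma$ is concentrated on some $B_\xi$ with $\lambda(B_\xi\cap K)=0$. Let $\alpha\ge\xi$. By Lemma \ref{null}, both $\pi_{\alpha+1}\sigma$ and $(\pi_\alpha\sigma)^{\vf_\alpha}$ are concentrated on the graph of $\vf_\alpha$ over $K_\alpha\sm F_\alpha$. They have the same projection to $K_\alpha$, so they are equal. It follows by induction that $\sigma=(\pi_\alpha\sigma)^{[\oo]}$ for every $\alpha\ge\xi$.
\end{proof}

\begin{theorem}\label{frechet}
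The space $B(K)$ is Fr\'echet--Urysohn.
\end{theorem}

\begin{proof}
Let $\mu_0$ lie in the closure of a set $A\sub B(K)$. Since $B(K)$ has weight $\oo$, we may assume that $A=\{\mu_\xi:0<\xi<\oo\}$, with repetitions allowed. By Lemma \ref{eventual} and the usual closing-off argument, there is a closed unbounded set of limit ordinals $\delta<\oo$ such that
\begin{enumerate}[(i)]
\item $\mu_\xi=(\pi_\delta\mu_\xi)^{[\oo]}$ for every $\xi<\delta$;
\item for every $\eps>0$ and every finite family of clopen sets $C$ determined by coordinates below $\delta$, there is $0<\xi<\delta$ with $|\mu_\xi(C)-\mu_0(C)|<\eps$ for all $C$ in the family.
\end{enumerate}
By Lemma \ref{guess}, one such $\delta$ satisfies $\nu^\delta_\xi=\pi_\delta\mu_\xi$ for all $\xi<\delta$. It is active by (ii).

For each of the four sequences in \eqref{promise}, R(3) shows that the lifts to $K$ converge to the lift of the limit. Using the linearity of lifts and (i) we obtain
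\[ \mu_{\xi(\delta,n)}=\big(\nu^\delta_{\xi(\delta,n)}\big)^{[\oo]}\longrightarrow\big(\nu_0^\delta\big)^{[\oo]}=\mu_0. \qedhere\]
\end{proof}

The next lemma completes the proof of Theorem \ref{main1}.

\begin{lemma}\label{perfect}
The space $K$ is perfectly normal and hereditarily separable.
\end{lemma}

\begin{proof}
Let $H\sub K$ be closed. By regularity there is a closed Baire set $B_\xi\supseteq H$ with $\lambda((B_\xi\cap K)\sm H)=0$. For $\xi\le\alpha\le\oo$ let $S_\alpha$ be the support of $\lambda_\alpha|B^\alpha_\xi$. Then $S_\alpha\sub B_\xi^\alpha$, and $\pi_\alpha[S_\beta]=S_\alpha$ for $\alpha\le\beta$. Moreover, $S=S_\oo$ is contained in $H$.
\medskip

\noindent{\sc Claim.} $S_\alpha=K_\alpha\cap\pi_\xi^{-1}[S_\xi]$ for $\xi\le\alpha\le\oo$.
\medskip

We argue by induction. At a limit stage a closed set is determined by its projections. At a successor stage we must show that every point of $K_{\alpha+1}$ over $x\in S_\alpha$ belongs to $S_{\alpha+1}$. This is clear if $x\notin F_\alpha$, since there is only one such point. If $x\in F_\alpha$ then $x$ lies in the relatively open subset $B^\alpha_\xi\cap F_\alpha$ of $F_\alpha$. By R(1), $\lambda_\alpha(U\cap B^\alpha_\xi\cap F_\alpha)>0$ for every neighbourhood $U$ of $x$. This mass is divided evenly, so both $(x,1)$ and $(x,-1)$ belong to $S_{\alpha+1}$.
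\medskip

By the Claim, $(B_\xi\cap K)\sm S$ is the trace on $K$ of a Baire set, and it is $\lambda$-null. Lemma \ref{null} gives $\gamma\ge\xi$ such that each $x\in H\sm S$ is the only point of $K$ extending $\pi_\gamma(x)$. Together with the Claim this yields $H=K\cap\pi_\gamma^{-1}[\pi_\gamma[H]]$. Hence $H$ is a $G_\delta$ set.

The map $\pi_\gamma:K\to K_\gamma$ is closed, and $H\sm S$ is a full preimage on which it is one-to-one. Therefore $H\sm S$ embeds into $K_\gamma$ and is separable. The set $S$ is separable by Theorem \ref{frechet} and Lemma \ref{sep}. Thus all closed subsets of $K$ are separable. As $K$ is first countable, so are all its subspaces.
\end{proof}

We close this section by observing that the example survives the failure of CH. The argument uses the finitary description of free sequences due to Todor\v{c}evi\'c \cite{To90}.

\begin{corollary}\label{notch}
It is consistent with $\mathfrak p=\con=\omega_2$ that some compact space $K'$ carries a measure of uncountable type while $P(K')$ is Fr\'echet--Urysohn.
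\end{corollary}

\begin{proof}
Start with a model of $V=L$ and let $\fA$ be the algebra of clopen subsets of $K$. Force $\mathfrak p=\con=\omega_2$ by a finite support iteration of $\sigma$-centered posets. This iteration has precaliber $\oo$. In the extension let $K'$ be the Stone space of $\fA$. The estimate in Lemma \ref{type} shows that $\lambda$ induces a measure of uncountable type on $K'$. Since $P(K')$ has weight $\oo<\mathfrak p$, it suffices to check that it is countably tight.

Recall that a compact space is countably tight if and only if it has no free sequence of length $\oo$. Call a set of measures a \emph{polyhedron} if it is a finite union of sets defined by finitely many inequalities $q\le\mu(a)\le r$, with $a\in\fA$ and $q,r$ rational. Suppose that $(\mu_\alpha)_{\alpha<\oo}$ is a free sequence in $P(K')$. By compactness there are disjoint polyhedra $A^0_\alpha\supseteq\{\mu_\xi:\xi\le\alpha\}$ and $A^1_\alpha\supseteq\{\mu_\xi:\xi>\alpha\}$. Then
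\begin{equation}\label{free}
\bigcap_{\alpha\in s}A^1_\alpha\cap\bigcap_{\beta\in t}A^0_\beta\ne\emptyset\quad\mbox{for all finite }s,t\sub\oo\mbox{ with }s<t .
\end{equation}
Polyhedra are coded in the ground model. Whether finitely many of them intersect is a question about a finite subalgebra of $\fA$, and so is absolute.

Work below a condition forcing all this, and for each $\alpha$ take a condition deciding the pair $(A^0_\alpha,A^1_\alpha)$. Uncountably many of these conditions form a centered family. After reindexing, we get in the ground model pairs of disjoint polyhedra in $P(K)$ satisfying \eqref{free}. Points chosen from the sets $\bigcap_{\alpha<\beta}A^1_\alpha\cap\bigcap_{\alpha\ge\beta}A^0_\alpha$, $\beta<\oo$, form a free sequence in $P(K)$. This contradicts Theorem \ref{frechet}.
\end{proof}

\section{Perfectly normal spaces with measures of large type}

We now prove Theorem \ref{main2}. Let $m$ be the usual measure on $D^\omega$. Let $\mathbb Q$ consist of all pairs $(W^{-1},W^1)$ of disjoint clopen subsets of $D^\omega$ with
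\[ m(W^{-1}\cup W^1)<1/3 .\]
A pair is extended by enlarging both sets. The poset $\mathbb Q$ is countable, and each condition has two incompatible extensions. Hence the finite support product $\mathbb P$ of $\kappa$ copies of $\mathbb Q$ is equivalent to the forcing that adds $\kappa$ Cohen reals. For $p\in\mathbb P$ and $\xi\in\dom p$ we write $p(\xi)=(W^{-1}_{p,\xi},W^1_{p,\xi})$.

Let $G\sub\mathbb P$ be generic. In the extension put
\[ U^u_\xi=\bigcup\{W^u_{p,\xi}:p\in G,\ \xi\in\dom p\}\qquad(\xi<\kappa,\ u\in D),\]
and let $F_\xi=D^\omega\sm(U^{-1}_\xi\cup U^1_\xi)$. The open sets $U_\xi^{-1}$ and $U_\xi^1$ are disjoint, and $m(F_\xi)\ge2/3$. Our space is the compact set
\[ K=\{(t,x)\in D^\omega\times D^\kappa:\ \mbox{for all $\xi$ and $u$, if }t\in U^u_\xi\mbox{ then }x_\xi=u\}.\]
By a \emph{box} we mean a set $V\times[s]$, where $V\sub D^\omega$ is clopen, $s$ is a finite partial function from $\kappa$ to $D$, and $[s]=\{x\in D^\kappa:s\sub x\}$.

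\begin{lemma}\label{large}
The space $K$ carries a measure of type $\kappa$, and $P(K)$ can be continuously mapped onto $[0,1]^\kappa$.
\end{lemma}

\begin{proof}
For $y\in\{-1,0,1\}^\kappa$ let $\psi^y_\xi$ be the function on $D^\omega$ that equals $u$ on $U^u_\xi$ and $y_\xi$ on $F_\xi$. The formula
\[ \mu_y(V\times[s])=\int_V\ \prod_{\xi\in\dom s}\frac{1+s(\xi)\psi^y_\xi}{2}\dd m\]
defines a finitely additive probability on the clopen subsets of $D^\omega\times D^\kappa$, and hence a Radon probability measure. The complement of $K$ is a union of $\mu_y$-null boxes, so $\mu_y\in P(K)$.

Take $y=0$. Given $t\in F_\xi$, the coordinate $x_\xi$ is a symmetric sign independent of the other coordinates. Thus $\mu_0(\{x_\xi\ne x_\eta\})\ge m(F_\xi)/2\ge1/3$ for $\xi\ne\eta$. Since $K$ has weight at most $\kappa$, the measure $\mu_0$ has type $\kappa$.

For $y\in D^\kappa$ we have $\mu_y(\{x_\xi=y_\xi\})\ge2/3$ for every $\xi$. Hence the pairs
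\[ \{\nu:\nu(\{x_\xi=1\})\le1/3\},\qquad\{\nu:\nu(\{x_\xi=1\})\ge2/3\}\]
are independent in $P(K)$.
\end{proof}

\begin{lemma}\label{cover}
For every sequence of boxes $(O_\alpha)_{\alpha<\oo}$ in the extension there is $\beta<\oo$ such that
\[ K\cap O_\beta\sub\bigcup_{\alpha<\beta}O_\alpha\quad\mbox{and}\quad K\cap O_\beta\sub\bigcup_{\alpha>\beta}O_\alpha .\]
\end{lemma}

\begin{proof}
Work in the ground model, with a condition $p$ forcing that $(\dot O_\alpha)_{\alpha<\oo}$ is a sequence of boxes. For each $\alpha$ choose $p_\alpha\le p$ forcing $\dot O_\alpha=V_\alpha\times[s_\alpha]$, with $\dom s_\alpha\sub\dom p_\alpha$. Since $\mathbb Q$ is countable, the $\Delta$-system lemma gives an uncountable set $I\sub\oo$ such that, for $\alpha,\beta\in I$,
\begin{enumerate}[(i)]
\item $V_\alpha=V_\beta=V$;
\item the sets $\dom p_\alpha$ form a $\Delta$-system with root $R$;
\item some bijection of $\dom p_\alpha$ onto $\dom p_\beta$ fixes $R$ pointwise and carries $p_\alpha$ to $p_\beta$ and $s_\alpha$ to $s_\beta$.
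\end{enumerate}
Write $J_\alpha=\dom s_\alpha\sm R$. By (iii), the clopen set
\[ V'=V\sm\bigcup_{\xi\in J_\alpha}W^{-s_\alpha(\xi)}_{p_\alpha,\xi}\]
does not depend on $\alpha\in I$. Also by (iii), there is $\eps>0$ such that
\[ m(W^{-1}_{p_\alpha,\xi}\cup W^1_{p_\alpha,\xi})+\eps<1/3\quad\mbox{for all }\alpha\in I,\ \xi\in\dom p_\alpha .\]
Write $V'$ as a union of clopen sets $C_1,\ldots,C_n$ of measure less than $\eps$, and put $C_{n+i}=C_i$ for $i\le n$. Choose elements
\[ \alpha_1<\dots<\alpha_n<\beta<\alpha_{n+1}<\dots<\alpha_{2n}\]
of $I$.

The union of $p_\beta$ and all the $p_{\alpha_i}$ is a condition. For each $i\le2n$ and each $\xi\in J_{\alpha_i}$, enlarge its $\xi$-th coordinate by adding $C_i$ to $W^{s_{\alpha_i}(\xi)}_{p_{\alpha_i},\xi}$. The sets $J_{\alpha_i}$ are pairwise disjoint, so no coordinate is changed twice. The two sets at a changed coordinate remain disjoint because $C_i\sub V'$, and their union has measure less than $1/3$ by the choice of $\eps$. We therefore obtain a condition $q\le p$.

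Suppose that $q\in G$ and $(t,x)\in K\cap O_\beta$. For $\xi\in J_\beta$ we have $x_\xi=s_\beta(\xi)$, so $t\notin U_\xi^{-s_\beta(\xi)}$. Hence $t\in V'$, and $t\in C_i=C_{n+i}$ for some $i\le n$. Let $\alpha$ be either $\alpha_i$ or $\alpha_{n+i}$. For $\xi\in J_\alpha$ we have $t\in U_\xi^{s_\alpha(\xi)}$, and so $x_\xi=s_\alpha(\xi)$. On the root, $s_\alpha$ coincides with $s_\beta$, which $x$ extends. Thus $(t,x)\in O_\alpha$.

We have shown that the conditions forcing the assertion are dense below $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $K$ were not hereditarily Lindel\"of, there would be boxes $O_\beta$ and points $z_\beta\in K\cap O_\beta$, $\beta<\oo$, with $z_\beta\notin O_\alpha$ for all $\alpha<\beta$. If $K$ were not hereditarily separable, there would be such boxes and points with $z_\beta\notin O_\alpha$ for all $\alpha>\beta$. Both possibilities are excluded by Lemma \ref{cover}. Hence $K$ is perfectly normal and hereditarily separable. The remaining assertions are given by Lemma \ref{large}.
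\end{proof}

\end{document}
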